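\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Aldous-type spectral gap theorems for $GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonnegative weights on the subspaces of $\Fq^n$ define a random walk on $GL_n(q)$, which multiplies by a uniform element of the pointwise stabilizer of a chosen subspace. For arbitrary weights on hyperplanes, and for all $n$ and $q$, we show that this walk has the same spectral gap as the induced walk on projective space. This is an analogue of the Aldous conjecture for symmetric groups, proved by Caputo, Liggett and Richthammer. For weights on all subspaces, the analogue of Caputo's hypergraph conjecture fails for every $n\ge 4$ and every $q$. We prove that it holds with $2$-dimensional subspaces in place of points, once $n$ exceeds an absolute constant.
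\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Assign arbitrary nonnegative rates to the transpositions in the symmetric group $S_n$. Aldous conjectured, and Caputo, Liggett and Richthammer \cite{CLR10} proved, that the resulting random walk on $S_n$ has the same spectral gap as the induced walk on $\{1,\ldots,n\}$. Caputo has proposed an extension to block shuffles. Here every subset of $\{1,\ldots,n\}$ carries a rate, and a step multiplies by a uniform element of the pointwise stabilizer of that subset. Special cases of Caputo's conjecture are established in \cite{BC24, AKP25}.

It is an open problem how far this phenomenon extends to other families of groups; see the introductions of \cite{PP20, AP26}. Analogues are known for hyperoctahedral groups and other wreath products \cite{Ce20, Gh23, LP26}. For the compact unitary groups, Alon and Puder \cite{AP26} conjectured that a two-particle process determines the gap, and they proved this in several cases. Related results on exchange models appear in \cite{CQS26}.

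\subsection{}

Much less is known for linear groups over a finite field $\Fq$. Walks that are invariant under conjugation can be analyzed by characters, as in Hildebrand's work on random transvections \cite{Hi92}. For general generators, the closest earlier result known to us is due to Greenhut \cite{Gr20}. He found a small set of representations of $SL_n(q)$ which detects whether the gap is positive, but this does not give its value. In this paper we solve the problem for the $q$-analogues of the walks of Aldous and Caputo, the latter in large rank. We have not found these $q$-analogues in the literature. They are obtained by replacing subsets with subspaces.

Let $V=\Fq^n$ and $G=GL(V)$. For a subspace $U$, let $G_U$ be the subgroup fixing every vector of $U$. A {\em weight} is a nonnegative function $w$ on the set of subspaces. The associated {\em block walk} multiplies, at rate $w(U)$, by a uniform element of $G_U$. Denote its spectral gap by $\ga(w)$, and denote by $\ga_k(w)$ the gap of the induced walk on the set $\Gr_k$ of $k$-dimensional subspaces. Clearly $\ga(w)\le \ga_k(w)$.

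We call $w$ a {\em reflection weight} if it is supported on subspaces of codimension at most one. The nontrivial steps are then reflections, that is, elements whose fixed space is a hyperplane. They play the role of the transpositions.

\begin{thm}[Theorem~\ref{thm:aldous}]\label{thm:A}
Let $n\ge 2$ and let $q$ be any prime power. Then $\ga(w)=\ga_1(w)$ for every reflection weight $w$.
\end{thm}

\subsection{}

For general weights, the literal analogue of Caputo's conjecture is false. In large rank, exactly one more irreducible representation is needed.

\begin{thm}[Proposition~\ref{prop:spread}, Theorem~\ref{thm:two}]\label{thm:B}
Let $q$ be any prime power.
\begin{enumerate}
\item For every $n\ge 4$ there is a weight $w$ with $\ga_2(w)<\ga_1(w)$.
\item There is an absolute constant $n_0$, independent of $q$, such that $\ga(w)=\ga_2(w)$ for all $n\ge n_0$ and all weights $w$.
\end{enumerate}
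\end{thm}

The equality in (2) also holds for $3\le n\le 5$. We do not settle it for $6\le n<n_0$.

The proofs compare the gap with the quantity
\[
d(w)=\min_{0\ne v\in V}\ \sum_{U\not\ni v}w(U).
\]
If $w$ counts the kernels of a list of nonzero linear forms spanning $V^*$, then $d(w)$ is the minimum distance of the linear code defined by these forms.

\begin{thm}[Corollary~\ref{cor:distance}]\label{thm:C}
For all $n\ge2$, all $q$ and all weights $w$, we have $\ga(w)=\ga_{\lfloor n/2\rfloor}(w)$ and
\[
(1-q^{-1})\,d(w)\le \ga(w)\le d(w).
\]
\end{thm}

\subsection{}

Theorems~\ref{thm:A} and \ref{thm:C} rest on a stability property: a lower bound for the eigenvalues in terms of $d(w)$ is inherited under parabolic induction from $GL_{n-1}(q)$ to $GL_n(q)$. This reduces both theorems to one representation of each of $GL_2(q)$, $GL_3(q)$ and $GL_4(q)$. Branching rules have been used for such inductions in the symmetric groups; cf. \cite[\S2]{PP20}. We need no analogue of the octopus inequality of \cite{CLR10}.

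For Theorem~\ref{thm:B}(2) we follow the intersection of the subspaces chosen by the walk. The walk spreads out as this common fixed space shrinks. The spectral gap on $\Gr_1$ controls how long the fixed space can stay large. Together these facts exclude eigenvalues below $\ga_1(w)$ in the remaining representations.

\subsection{}

Section~\ref{sec:prelim} fixes notation and recalls the representations that we use. Section~\ref{sec:reflection} proves Theorems~\ref{thm:A} and \ref{thm:C}, and Section~\ref{sec:general} proves Theorem~\ref{thm:B}. Some remaining questions are collected in Section~\ref{sec:conj}.

\section{Block walks and representations of $GL_n(q)$}
\label{sec:prelim}

In this section, we express the spectral gaps through representations and state the standard facts needed later.

\subsection{The Laplacian}

Write $[m]=(q^m-1)/(q-1)$. All representations are complex and unitary. Set
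\[
P_U=\frac1{|G_U|}\sum_{g\in G_U}g,\qquad \Delta_w=\sum_U w(U)(1-P_U).
\]
In any representation, $P_U$ is the orthogonal projection onto the $G_U$-fixed vectors. On functions on a $G$-set, it averages over $G_U$-orbits.

Let $\la(w,\rho)\ge0$ be the smallest eigenvalue of $\Delta_w$ in a representation $\rho$. Then $\ga(w)$ is the minimum of $\la(w,\rho)$ over the nontrivial irreducible $\rho$. Likewise $\ga_k(w)$ is the smallest eigenvalue of $\Delta_w$ on the functions of sum zero on $\Gr_k$.

For a subspace $L$, put
\[
D(L)=\sum_{U\not\supseteq L}w(U).
\]
We write $D(v)=D(\langle v\rangle)$, so that $d(w)=\min_{v\neq0}D(v)$.

\begin{lem}\label{lem:upper}
For $n\ge2$ we have $\ga_1(w)\le d(w)$.
\end{lem}

\begin{proof}
Let $f$ be the indicator function of $\langle v\rangle\in\Gr_1$ minus its mean. Then $\|f\|^2=1-1/[n]$. Since $G_U$ is transitive on $V\setminus U$,
\[
\langle\Delta_wf,f\rangle=\sum_{U\not\ni v}w(U)\Big(1-\frac1{[n]-[\dim U]}\Big)\le D(v)\|f\|^2. \qedhere
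\]
\end{proof}

\subsection{Unipotent representations}

The irreducible constituents of the permutation representation on complete flags are called {\em unipotent}. They are denoted by $S^\mu$, for partitions $\mu$ of $n$. Here $S^{(n)}$ is trivial, and $\dim S^{(1^n)}=q^{n(n-1)/2}$.

The stabilizer of a hyperplane $H$ maps onto $GL(H)$ with kernel $G_H$. Given a representation $\pi$ of $GL(H)$, inflate it to the stabilizer and induce to $G$. Call the result $I(\pi)$. The following facts are classical; see \cite{St51, Ze81} and \cite[Chapter IV]{Ma95}.

\begin{lem}\label{lem:facts}
\begin{enumerate}
\item $I(S^\nu)$ is the direct sum of the $S^\mu$ with $\mu$ obtained from $\nu$ by adding a box.
\item As a $GL(H)$-module, $(S^\mu)^{G_H}$ is the direct sum of the $S^\nu$ with $\nu$ obtained from $\mu$ by removing a box.
\item For $k\le n/2$, we have $\C[\Gr_k]\cong\C[\Gr_{n-k}]\cong\bigoplus_{i=0}^kS^{(n-i,i)}$.
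\end{enumerate}
\end{lem}

For $1\le k\le n/2$ we regard $S^{(n-k,k)}$ as a subspace of $\C[\Gr_k]$. By (3), it has dimension $|\Gr_k|-|\Gr_{k-1}|$ and is killed by every $G$-map to $\C[\Gr_{k-1}]$. Hence each $F\in S^{(n-k,k)}$ has sum zero and satisfies
\begin{equation}\label{eq:harmonic}
\sum_{L\supset X}F(L)=0\qquad (X\in\Gr_{k-1}).
\end{equation}
For $k=2$, summing \eqref{eq:harmonic} over the $q+1$ subspaces $X$ of a fixed $L_0\in\Gr_2$ gives
\begin{equation}\label{eq:skew}
\sum_{L\cap L_0=0}F(L)=qF(L_0).
\end{equation}

Let $e_L$ be the orthogonal projection to $S^{(n-2,2)}$ of the indicator function of $L\in\Gr_2$. Then $\langle F,e_L\rangle=F(L)$ for $F\in S^{(n-2,2)}$. The stabilizer of $L$ is transitive on the $q^4[n-2][n-3]/(q+1)$ elements $L'\in\Gr_2$ with $L\cap L'=0$. Taking the trace of the projection, and applying \eqref{eq:skew} to $e_L$, we obtain for such $L'$
\begin{equation}\label{eq:gram}
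\|e_L\|^2=\frac{\dim S^{(n-2,2)}}{|\Gr_2|},\qquad
\frac{\langle e_L,e_{L'}\rangle}{\|e_L\|^2}=\frac{q+1}{q^3[n-2][n-3]}.
\end{equation}

Finally, the sum of the $P_H$ over all hyperplanes is central in $\C[G]$. By taking traces, it acts on an irreducible $\rho$ as the scalar
\begin{equation}\label{eq:central}
\sum_HP_H=[n]\,\frac{\dim\rho^{G_H}}{\dim\rho}.
\end{equation}

\section{Spectral gaps of the reflection walks}
\label{sec:reflection}

In this section, we show that eigenvalue bounds in terms of $d(w)$ persist as $n$ grows. We then establish the required bounds in ranks $2$, $3$ and $4$.

\subsection{Stability under induction}

For an irreducible representation $\rho$, let $\kappa(\rho)$ be the largest constant such that $\la(w,\rho)\ge\kappa(\rho)d(w)$ for all weights $w$. Define $\kappa'(\rho)$ in the same way using only reflection weights. Thus $\kappa'(\rho)\ge\kappa(\rho)\ge0$.

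\begin{prop}\label{prop:stable}
Let $n\ge2$, let $\pi$ be an irreducible representation of $GL_{n-1}(q)$, and let $\rho$ be an irreducible constituent of $I(\pi)$. Then $\kappa(\rho)\ge\kappa(\pi)$ and $\kappa'(\rho)\ge\kappa'(\pi)$.
\end{prop}

\begin{proof}
Write $I(\pi)$ as an orthogonal sum $\bigoplus_HE_H$ over the hyperplanes. Here $gE_H=E_{gH}$, and the stabilizer of $H$ acts on $E_H$ through $GL(H)$ by a copy of $\pi$.

Let $U$ be a subspace. Every $h\in GL(H)$ fixing $U\cap H$ pointwise extends to an element of $G_U$. Indeed, if $U\subseteq H$ then any extension in $G$ will do. Otherwise we extend $h$ by fixing a vector of $U\setminus H$.

Hence, for $f=(f_H)\in I(\pi)$, the $H$-component of $P_Uf$ is fixed by all such $h$. Writing $P^H_{U\cap H}$ for the average of these $h$, we get
\begin{equation}\label{eq:restrict}
\|(1-P_U)f\|^2\ge\sum_H\|(1-P^H_{U\cap H})f_H\|^2.
\end{equation}

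Define a weight on the subspaces of $H$ by $w^H(U')=\sum_{U\cap H=U'}w(U)$. It gives the same value $D(v)$ as $w$ for each $v\in H$, so $d(w^H)\ge d(w)$. It is a reflection weight if $w$ is. Multiplying \eqref{eq:restrict} by $w(U)$ and summing gives
\[
\langle\Delta_wf,f\rangle\ge\sum_H\la(w^H,E_H)\|f_H\|^2,
\]
and both assertions follow.
\end{proof}

\begin{cor}\label{cor:stable}
\begin{enumerate}
\item If $\rho$ is irreducible and not unipotent, then $\kappa(\rho)\ge1$.
\item If the diagram of $\mu$ contains that of $\nu\neq\emptyset$, then $\kappa(S^\mu)\ge\kappa(S^\nu)$ and $\kappa'(S^\mu)\ge\kappa'(S^\nu)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (2) follows from Proposition~\ref{prop:stable} and Lemma~\ref{lem:facts}(1).

We prove (1) by induction on $n$. Suppose that $\rho^{G_H}=0$, as is always the case for $n=1$. Then $P_U=0$ in $\rho$ for all $U\ne V$, and $\Delta_w$ is the scalar $D(V)\ge d(w)$. Otherwise Frobenius reciprocity embeds $\rho$ in $I(\pi)$ for some irreducible $\pi$. By Lemma~\ref{lem:facts}(1), $\pi$ is not unipotent, and Proposition~\ref{prop:stable} applies.
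\end{proof}

\subsection{Ranks two and three}

\begin{lem}\label{lem:small}
We have $\kappa(S^{(1,1)})\ge1-q^{-1}$ and $\kappa(S^{(1,1,1)})\ge1$.
\end{lem}

\begin{proof}
In both representations $P_U=0$ whenever $U$ has codimension at least two. This is clear for $U=0$. For $n=3$ and $\dim U=1$, a nonzero $G_U$-fixed vector would embed $S^{(1,1,1)}$ in $\C[V\setminus0]$. This is impossible, as the dimensions are $q^3$ and $q^3-1$.

Let $w_1\ge w_2$ be the two largest weights of hyperplanes, attained at $H_1\neq H_2$. Let $\sigma$ be the scalar \eqref{eq:central}. Then
\[
\sum_Hw(H)P_H\le(w_1-w_2)P_{H_1}+w_2\sigma,
\]
so $\Delta_w\ge D(V)-w_1-(\sigma-1)w_2$.

For $S^{(1,1)}$ we have $\sigma=1+q^{-1}$ and $d(w)=D(V)-w_1\ge w_2$. This gives the first bound. For $S^{(1,1,1)}$ we have $\sigma=[3]/q^2\le2$. If $v$ spans $H_1\cap H_2$, then $\Delta_w\ge D(V)-w_1-w_2\ge D(v)\ge d(w)$.
\end{proof}

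\subsection{Rank four}

\begin{prop}\label{prop:22}
We have $\kappa'(S^{(2,2)})\ge1$.
\end{prop}

\begin{proof}
Let $n=4$ and $c=q/(q+1)$. Let $F\in S^{(2,2)}$ be a unit vector, and put $m(L)=|F(L)|^2$ for $L\in\Gr_2$.

We use the language of the dual projective space. Thus the hyperplanes of $V$ are called {\em points}, the elements of $\Gr_2$ {\em lines}, and the elements of $\Gr_1$ {\em planes}. A reflection weight $w$ is then a weight on points, since $w(V)$ plays no role. The weight of a line or a plane will mean the sum of the weights of its points. Let $\theta$ be the largest weight of a plane, so that $d(w)=\sum_pw(p)-\theta$. For a point $p$, put $m(p)=\sum_{L\ni p}m(L)$.

\vspace{2mm}
\noindent{\bf Claim 1.} For every point $p$ we have $m(p)=c\|P_pF\|^2\le c$. For skew lines $L_0,L_1$ we have $m(L_0)+m(L_1)\le c$.

\vspace{2mm}
The group $G_p$ fixes every line through $p$. So the Hermitian form $F\mapsto m(p)$ depends only on $P_pF$. It is invariant under the stabilizer of $p$, and the image of $P_p$ is the irreducible module $S^{(2,1)}$. By Schur's lemma, $m(p)=c'\|P_pF\|^2$ for a constant $c'$ independent of $p$ and $F$. Now $\sum_pm(p)=q+1$, while the scalar \eqref{eq:central} equals
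\[
[4]\,\frac{q^2+q}{q^2(q^2+1)}=\frac{(q+1)^2}q.
\]
Hence $c'=c$. Next, $m(L_0)+m(L_1)$ is at most the largest eigenvalue of the Gram matrix of $e_{L_0},e_{L_1}$. By \eqref{eq:gram} this is $q^2(1+q^{-3})/[3]$, which is at most $c$ because $q+1\le q^2$. Claim~1 follows.

\vspace{2mm}
By Claim 1, it suffices to show
\begin{equation}\label{eq:goal}
\sum_Lw(L)m(L)\le c\,\theta.
\end{equation}
Let $L_0$ be a line of largest weight $t$, and put $s=\theta-t\ge0$. If $t\le qs$, then $t\le c\theta$ and we are done. So assume $t>qs$, and note that
\begin{equation}\label{eq:budget}
c\,\theta=qs+c(t-qs).
\end{equation}

Each of the $q+1$ planes through $L_0$ has weight at most $s$ outside $L_0$. Let $L_1$ be a heaviest line skew to $L_0$, and put
\[
r=\max\{0,\,w(L_1)-qs\},\qquad
\beta_p=\max\big\{0,\,\min\{w(p)+s,\,t\}-qs\big\}\quad(p\in L_0).
\]
Then $r\le s$ and $r\le t-qs$. A line meeting $L_0$ exactly in $p$ has weight at most $\min\{w(p)+s,t\}\le qs+\beta_p$.

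\vspace{2mm}
\noindent{\bf Claim 2.} Every line $L\ne L_1$ skew to $L_0$ has weight at most $qs-r$. Moreover, $\beta_p\le t-qs-r$ for all $p\in L_0$.

\vspace{2mm}
Both statements are clear if $r=0$. Suppose $r>0$. The total weight outside $L_0\cup L_1$ is at most $(q+1)s-w(L_1)=s-r$. The line $L$ contains at most one point of $L_1$, and such a point has weight at most $s$. So $w(L)\le2s-r\le qs-r$. The plane through $p$ and $L_1$ gives $w(p)+qs+r\le t+s$, whence $w(p)+s\le t-r$. Claim~2 follows.

\vspace{2mm}
We now prove \eqref{eq:goal} in two cases.

(1). Suppose $\sum_p\beta_p+r\le t-qs$. Increase one $\beta_p$ until equality holds. Then every line $L$ satisfies
\[
w(L)\le qs+\sum_{p\in L\cap L_0}\beta_p+r\cdot\mathbf 1_{L\in\{L_0,L_1\}}.
\]
Multiplying by $m(L)$ and summing, we get \eqref{eq:goal} from Claim~1 and \eqref{eq:budget}.

(2). Suppose $\sum_p\beta_p+r>t-qs$. By Claim~2, the number $N$ of positive $\beta_p$ is at least $2$. Since $\sum_p\beta_p\le t-N(q-1)s$, we have
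\[
\big(N(q-1)-q\big)s<r\le s.
\]
This forces $q=N=2$.

Let $p_0,p_1,p_2$ be the points of $L_0$, and write $w_i=w(p_i)$ and $\beta_i=\beta_{p_i}$, with $\beta_2=0$. As $w_0,w_1>s$, we have $\beta_i=w_i-s$ for $i=0,1$. Hence $t-2s=\beta_0+\beta_1+w_2$, and $u:=r-w_2$ is positive. Claim~2 gives $\beta_0,\beta_1\ge u$.

Let $y$ be the sum of $m(L)$ over the $6$ lines $L\neq L_0$ through $p_2$. Let $y'$ be the sum over the $15$ lines $L\ne L_1$ skew to $L_0$. All these lines have weight at most $2s-u$, by $r\le s$ and Claim~2. Therefore
\begin{align*}
\sum_Lw(L)m(L)\le{}& 2s+\beta_0m(p_0)+\beta_1m(p_1)\\
&+w_2\big(m(L_0)+m(L_1)\big)+u\big(m(L_1)-y-y'\big).
\end{align*}
By Claim~1, \eqref{eq:budget} and $\beta_0,\beta_1\ge u$, it remains to show
\begin{equation}\label{eq:last}
m(p_0)+m(p_1)+m(L_1)-y-y'\le2c=\tfrac43.
\end{equation}

Since $\sum_Lm(L)=1$, the left side equals $1+m(L_0)-2y-2y'$. Put $x_i=F(L_i)$. The function $F$ sums to zero over the lines through $p_2$, because $S^{(2,2)}$ does not occur in $\C[\Gr_3]$. So $y\ge|x_0|^2/6$ by Cauchy--Schwarz. Similarly \eqref{eq:skew} gives $y'\ge|2x_0-x_1|^2/15$. Hence
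\[
m(L_0)-2y-2y'\le\tfrac23|x_0|^2-\tfrac2{15}|2x_0-x_1|^2\le\tfrac13\big(|x_0|^2+|x_1|^2\big)\le\tfrac13.
\]
The middle inequality holds because $3|x_0|^2-8\operatorname{Re}(x_0\bar x_1)+7|x_1|^2\ge0$. This proves \eqref{eq:last}.
\end{proof}

\subsection{The spectral gap}

\begin{thm}\label{thm:aldous}
Let $n\ge2$ and let $w$ be a reflection weight. Then $\la(w,\rho)\ge d(w)$ for every irreducible $\rho$ other than $S^{(n)}$ and $S^{(n-1,1)}$. In particular, $\ga(w)=\ga_1(w)$.
\end{thm}

\begin{proof}
A partition other than $(n)$ and $(n-1,1)$ contains $(1,1,1)$ or $(2,2)$. So the first statement follows from Corollary~\ref{cor:stable}, Lemma~\ref{lem:small} and Proposition~\ref{prop:22}. The second follows because $\la(w,S^{(n-1,1)})=\ga_1(w)\le d(w)$ by Lemma~\ref{lem:upper}.
\end{proof}

\begin{cor}\label{cor:distance}
Let $n\ge2$ and let $w$ be any weight. Then $\la(w,\rho)\ge d(w)$ for every irreducible $\rho$ not of the form $S^{(n-k,k)}$, $0\le k\le n/2$. Moreover $\ga(w)=\ga_{\lfloor n/2\rfloor}(w)$, and $(1-q^{-1})d(w)\le\ga(w)\le d(w)$.
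\end{cor}

\begin{proof}
A partition with at least three rows contains $(1,1,1)$, and every partition other than $(n)$ contains $(1,1)$. Apply Corollary~\ref{cor:stable} and Lemmas~\ref{lem:upper}, \ref{lem:facts}(3) and \ref{lem:small}.
\end{proof}

\begin{rem}
In the right regular representation, $P_U$ is the conditional expectation given the restriction $g|_U$ of a uniform $g\in G$. So Corollary~\ref{cor:distance} contains an inequality of Efron--Stein type, with a constant independent of $n$:
\[
(1-q^{-1})\,d(w)\Var f\le\sum_Uw(U)\,\E\Var\big(f\,\big|\,g|_U\big)\qquad(f\colon G\to\C).
\]
\end{rem}

\begin{rem}
Theorem~\ref{thm:aldous} does not extend to arbitrary rates on individual reflections. For even $n\ge4$, the symplectic transvections generate a proper subgroup which is transitive on $V\setminus 0$. The corresponding walk has gap zero on $G$ and a positive gap on $\Gr_1$.
\end{rem}

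\section{Spectral gaps of general block walks}
\label{sec:general}

In this section, we show that $S^{(n-2,2)}$ can have an eigenvalue below $\ga_1(w)$. We then show that, for large $n$, no other nontrivial irreducible representation can. We write $\delta(U)=|U|/|V|$, and $U^\perp\subseteq V^*$ denotes the annihilator of $U$.

\subsection{A counterexample}

\begin{prop}\label{prop:spread}
For all $n\ge4$ and all $q$, there is a weight $w$ with $\ga_2(w)<\ga_1(w)$.
\end{prop}

\begin{proof}
Let $B$ be the field with $q^{n-2}$ elements, and let $A\subseteq B$ be a $2$-dimensional $\Fq$-subspace. Identify $V$ with $A\times B$. Take the subspaces $\{(a,ba)\mid a\in A\}$ for $b\in B$, together with $0\times A$. These are $q^{n-2}+1$ elements of $\Gr_2$, and any two meet in $0$. Give each of them weight $1$ and all other subspaces weight $0$. Put $T=\sum_Uw(U)P_U$.

Consider the functions of sum zero on $\Gr_1$. There the image of $P_U$ is spanned by the functions supported in $U$ and by $f_U=\mathbf 1_U-[2]/[n]$. Functions of the first kind are orthogonal to $f_U$ and to the images of the other $P_{U'}$. The unit vectors $f_U/\|f_U\|$ have pairwise inner product $-[2]/([n]-[2])$. So the largest eigenvalue of $T$ in $S^{(n-1,1)}$ is
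\[
1+\frac{[2]}{[n]-[2]}=1+\frac{q+1}{q^2[n-2]}.
\]

In $S^{(n-2,2)}$, the image of $P_U$ contains $e_U$. By \eqref{eq:gram}, the largest eigenvalue of $T$ there is at least
\[
1+q^{n-2}\,\frac{q+1}{q^3[n-2][n-3]}=1+\frac{q+1}{q^2[n-2]}\cdot\frac{q^{n-3}}{[n-3]}.
\]
This is strictly larger, since $q^{n-3}>[n-3]$.
\end{proof}

\subsection{The common fixed space}

The next lemma bounds the law of a product of steps in terms of their common fixed space only. The bound does not depend on the number of steps.

\begin{lem}\label{lem:spreading}
Let $U_1,\ldots,U_t$ be subspaces with intersection $W$, and let $g_i\in G_{U_i}$ be independent and uniform. Let $\psi\in(V^*)^j$ be a linearly independent tuple. Then for every $\psi'$,
\[
\PP(g_t\cdots g_1\psi=\psi')\le2^j\delta(W)^j.
\]
\end{lem}

\begin{proof}
If $H\supseteq U_i$ is a hyperplane, then $G_H\le G_{U_i}$. Inserting $H$ just before $U_i$ therefore changes neither $W$ nor the law of the product. Put $W_0=V$ and $W_i=U_1\cap\cdots\cap U_i$. After such insertions, each $U_i$ either contains $W_{i-1}$ or is a hyperplane.

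Let $\Psi$ be the span of $\psi$. Put $\psi^{(i)}=g_i\cdots g_1\psi$, which lies in $\psi+(W_i^\perp)^j$. Let $\alpha_i$ be the largest atom of its law. Averaging over orbits does not increase the largest atom, so $\alpha_i\le\alpha_{i-1}$.

Suppose $U_i=\ker\phi$ does not contain $W_{i-1}$. Then $W_i^\perp=W_{i-1}^\perp\oplus\langle\phi\rangle$, so $\psi^{(i)}$ determines $\psi^{(i-1)}$. The group $G_{U_i}$ acts on $V^*$ by the maps $\xi\mapsto\xi+\xi(y)\phi$, where $y\in V$ and $\phi(y)\ne-1$. If $\phi$ is not in the span of $\psi^{(i-1)}$, the orbit of $\psi^{(i-1)}$ has $q^j$ elements. Otherwise it has $q^j-q^{j-1}\ge q^j/2$ elements.

Thus $\alpha_i\le2q^{-j}\alpha_{i-1}$, and the factor $2$ is needed only if $\phi\in\Psi+W_{i-1}^\perp$. In that case $\Psi\cap W_i^\perp$ is strictly larger than $\Psi\cap W_{i-1}^\perp$. This happens for at most $j$ indices $i$.
\end{proof}

Until Theorem~\ref{thm:two}, we fix a weight $w$ and a nontrivial irreducible representation $\rho$ such that
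\begin{equation}\label{eq:assume}
z:=\la(w,\rho)<\ga_1(w).
\end{equation}
The value $w(V)$ is irrelevant, and $w(0)$ shifts both sides of \eqref{eq:assume} equally. So we may assume $w(0)=w(V)=0$ and, after scaling, $\sum_Uw(U)=1$. By Lemma~\ref{lem:upper}, $0\le z<d(w)\le1$.

For a subspace $L\ne0$ and a vector $p\ne0$, define the positive numbers
\[
\ep(L)=D(L)-z,\qquad\eta(p)=\sum_{U\not\ni p}w(U)\delta(U).
\]
Since $D(v)>z$ for all $v\neq 0$, we have
\begin{equation}\label{eq:split}
\sum_{U:\,0\ne U\cap L\ne L}w(U)\le\sum_{0\ne v\in L}\big(D(L)-D(v)\big)\le|L|\,\ep(L).
\end{equation}

\begin{lem}\label{lem:tail}
For $p\ne0$ and $s>0$, the set $S=\{v\ne0\mid\ep(\langle p,v\rangle)\le s\}$ has at most $10s|V|/\eta(p)$ elements. Consequently,
\begin{equation}\label{eq:eta}
\eta(p)\le20\,\ep(W)/\delta(W)\qquad\text{for every subspace }W\ni p.
\end{equation}
\end{lem}

\begin{proof}
Assume $S\ne\emptyset$. Put $x=|S|/(|V|-1)$ and $\alpha_U=|S\setminus U|/|S|$. The set $S$ is stable under nonzero scalars, so $\mathbf 1_S$ defines a function on $\Gr_1$. Testing \eqref{eq:assume} on this function gives
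\[
z(1-x)\le\sum_Uw(U)\Big(\alpha_U-x\alpha_U^2\,\frac{|V|-1}{|V|-|U|}\Big).
\]

The sum $\sum_Uw(U)\alpha_U$ is the mean of $D(v)$ over $S$, so it is at most $z+s$. The sum $\sum_{U\not\ni p}w(U)(1-\alpha_U)$ is the mean of $D(\langle p,v\rangle)-D(v)$ over $S$, so it is at most $s$. For $0\neq U\neq V$ we have $(|V|-1)/(|V|-|U|)\ge1+\delta(U)/2$. Using $\alpha^2\ge1-2(1-\alpha)$, we obtain
\[
\sum_{U\not\ni p}w(U)\alpha_U^2\big(1+\delta(U)/2\big)\ge D(p)+\eta(p)/2-4s\ge z+\eta(p)/2-4s.
\]
Hence $z(1-x)\le z+s-x(z+\eta(p)/2-4s)$. As $x\le1$, this gives $x\,\eta(p)\le10s$.

For \eqref{eq:eta}, take $s=\ep(W)$. Then $S\supseteq W\setminus0$, so $|S|\ge|W|/2$.
\end{proof}

\subsection{Stopping the walk}

Let $U_1,U_2,\ldots$ be independent random subspaces with law $w$. Put
\[
W_t=U_1\cap\cdots\cap U_t,\qquad T_t=P_{U_1}\cdots P_{U_t},\qquad\beta=(1-z)^{-1},
\]
with $W_0=V$ and $T_0=1$. Let $\tau_0$ be the first time that $W_t=0$. For $p\ne0$, let $\tau_p$ be the first time that $p\notin W_t$.

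We have $\PP(\tau_0>t)\le|V|(1-d(w))^t$ and $z<d(w)$, so $\E\beta^{\tau_0}<\infty$. If $\Delta_wf=zf$ in some representation, then $\beta^tT_tf$ is a martingale. Optional stopping and dominated convergence give
\begin{equation}\label{eq:stop}
f=\E[\beta^\tau T_\tau f]\qquad\text{for every stopping time }\tau\le\tau_0.
\end{equation}

\begin{lem}\label{lem:cost}
Let $p\ne0$ and $0<\vt<1$, and let $\tau$ be any stopping time. Then
\begin{enumerate}
\item $\E[\beta^\tau;\ \tau<\infty,\ p\in W_\tau]\le1$ and $\E[\beta^\tau\delta(W_\tau);\ \tau<\infty,\ W_\tau\ne0]\le2$;
\item $\E[\beta^{\tau_0};\ \delta(W_{\tau_0-1})>\vt]\le60\,|V|\,\vt^{-2}$;
\item $\E[\beta^{\tau_p}\delta(U_{\tau_p});\ \delta(W_{\tau_p-1})>\vt]\le60\,\vt^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $D(p)>z$, the process $\beta^t\mathbf 1_{p\in W_t}$ is a nonnegative supermartingale. This gives the first bound in (1). The second follows by summing over $p$, since $|W|\le2(|W|-1)$ for $W\ne0$.

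For $W\ne0$, put $A(W)=\sum_{t\ge0}\beta^{t+1}\PP(W_t=W)$. Once the chain reaches $W$, it stays there with probability $1-D(W)$ at each step. It never returns after leaving. Moreover $\sum_{l\ge0}\beta^{l+1}(1-D(W))^l=1/\ep(W)$.

For $i<n$, let $\sigma_i$ be the first time that $W_t$ has codimension exactly $i$. By (1),
\[
\sum_{\operatorname{codim}W=i}A(W)\ep(W)=\E[\beta^{\sigma_i};\ \sigma_i<\infty]\le2q^i.
\]
It follows that
\begin{equation}\label{eq:green}
\sum_{W\ne0,\ \delta(W)>\vt}A(W)\,\ep(W)/\delta(W)\le\sum_{q^i<1/\vt}2q^{2i}\le3\vt^{-2}.
\end{equation}

The left side of (3) is the sum of $A(W)\eta(p)$ over the $W\ni p$ with $\delta(W)>\vt$. So (3) follows from \eqref{eq:eta} and \eqref{eq:green}. The left side of (2) is the sum of $A(W)\sum_{U\cap W=0}w(U)$ over the $W\ne0$ with $\delta(W)>\vt$. For any nonzero $v\in W$, the inner sum is at most $D(v)\le|V|\eta(v)$. So (2) follows in the same way.
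\end{proof}

\begin{prop}\label{prop:seven}
If $n\ge77$, then $\rho=S^{(n-k,k)}$ with $2\le k\le7$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:distance} and \eqref{eq:assume}, $\rho=S^{(n-k,k)}$ with $2\le k\le n/2$.

Given the sequence $(U_t)$, write $T_{\tau_0}=\sum_g\omega(g)g$, where $\omega$ is a probability measure on $G$. Lemma~\ref{lem:spreading} with $j=n$ gives $\omega(g)\le2^nq^{-n^2}\le2^n/|G|$. We use the Plancherel formula as in \cite{DS81}:
\[
(\dim\rho)\,\|\rho(T_{\tau_0})\|^2\le|G|\sum_g\omega(g)^2\le2^n.
\]
Lemma~\ref{lem:cost}(2) with $\vt=1/|V|$ gives $\E\beta^{\tau_0}\le60q^{3n}$. Applying \eqref{eq:stop} to a unit eigenvector yields $1\le60q^{3n}(2^n/\dim\rho)^{1/2}$. Hence $\dim\rho\le3600\,q^{7n}$.

On the other hand, $|\Gr_{k-1}|/|\Gr_k|=[k]/[n-k+1]\le1/2$, so $\dim\rho\ge q^{k(n-k)}/2$. If $k\ge8$, then $k(n-k)\ge8n-64$ and thus $q^{n-64}\le7200$. This is false for $n\ge77$.
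\end{proof}

\subsection{Partial Fourier transforms}

Assume now that $\rho=S^{(n-k,k)}$ with $3\le k\le7$. Fix a nonzero $F\in\rho$ with $\Delta_wF=zF$. The letter $K$ will denote a quantity $q^C$, where $C$ is an absolute constant which may change from line to line.

We regard $F$ as a function on $V^k$: its value at an independent tuple is its value at the span, and it vanishes at dependent tuples. This function is invariant under $GL_k(q)$. By \eqref{eq:harmonic}, it sums to zero in each variable.

Fix a nontrivial additive character $\chi$ of $\Fq$. For $0\le j\le k$, $x\in V^{k-j}$ and $\psi\in(V^*)^j$, put
\[
F_j(x,\psi)=|V|^{-j}\sum_{v\in V^j}\chi\big(\psi_1(v_1)+\cdots+\psi_j(v_j)\big)F(x,v).
\]
Thus $F_0=F$. The map $F\mapsto F_j$ commutes with $G$, so $\Delta_wF_j=zF_j$. For independent $x$, the value $F_j(x,\psi)$ depends on $x$ only through its span. Moreover,
\begin{equation}\label{eq:support}
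F_j(x,\psi)\ne0\ \Longrightarrow\ x\text{ and }\psi\text{ are independent, and all }\psi_l(x_m)=0.
\end{equation}
Indeed, if $\psi$ is dependent, a linear change of the variables $v$ makes one $\psi_l$ zero, and the sum over $v_l$ vanishes. The last condition holds because $F(x,v)$ is unchanged when a multiple of $x_m$ is added to $v_l$.

Let $M_j=\max|F_j|$, and define
\[
N=\Big(\sum_\psi|F_k(\psi)|^{5/2}\Big)^{2/5},\qquad a=\max_{0<j<k}M_j,\qquad b=M_k^{1/6}N^{5/6}.
\]
We shall show that $a=b=0$ for large $n$. An empty maximum is understood to be zero.

\begin{lem}\label{lem:step}
Let $0\le j<k$, let $x\in V^{k-j}$ be independent with span $X$, and let $U\not\supseteq X$. Then for all $\psi$,
\[
|P_UF_j(x,\psi)|\le
\begin{cases}
K\max_{j<l<k}M_l,&\text{if }X\cap U\ne0,\\
K\,\delta(U)\,b,&\text{if }X\cap U=0.
\end{cases}
\]
\end{lem}

\begin{proof}
We may take $x=(x',y)$, where $x'$ is a basis of $X\cap U$ and $y\in V^i$ with $i\ge1$. By \eqref{eq:support}, we may assume that $\psi$ is independent and vanishes on $X$.

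We first describe the $G_U$-orbit of $(y,\psi)$. Let $(y',\psi')$ lie in it, and let $Z$ be the common kernel of $\psi'$. Let $O$ be the set of tuples in $Z^i$ which are independent modulo $U$. Then $y'\in O$. Any $y''\in O$ is the image of $y'$ under an element of $GL(Z)$ fixing $U\cap Z$ pointwise. Choose a complement of $Z$ in $V$ which contains a complement of $U\cap Z$ in $U$, and extend by the identity on it. The extension lies in $G_U$ and fixes $\psi'$. So the fibre of the orbit over $\psi'$ is exactly $O$. Since $O\neq\emptyset$ and $\prod_{l\ge1}(1-q^{-l})>1/4$, we have $|O|\ge|V|^i/(4q^{ij})$.

Let $J$ be the indicator function of the tuples in $V^i$ which are independent modulo $U$. By \eqref{eq:support}, the mean of $F_j(x',\cdot\,,\psi')$ over $O$ equals
\begin{equation}\label{eq:fibre}
|O|^{-1}\sum_{v\in V^i}J(v)F_j(x',v,\psi').
\end{equation}
M\"obius inversion in the lattice of subspaces $R\subseteq\Fq^i$ gives
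\[
J(v)=\sum_R(-1)^{\dim R}q^{\binom{\dim R}2}\,\mathbf 1\Big\{\sum_lr_lv_l\in U\text{ for all }r\in R\Big\}.
\]
The indicator attached to $R$ is the mean of $\chi(\sum_l\xi_l(v_l))$ over $\xi\in R\otimes U^\perp\subseteq(V^*)^i$. If $R\ne\Fq^i$, all these $\xi$ are dependent. By \eqref{eq:support} they contribute nothing to \eqref{eq:fibre}. So \eqref{eq:fibre} is bounded in absolute value by $K$ times the mean of $|F_{i+j}(x',(\xi,\psi'))|$ over $\xi\in(U^\perp)^i$.

By Lemma~\ref{lem:spreading}, the orbit of $\psi$ fills at least a fraction $2^{-j}$ of $\psi+(U^\perp)^j$. Hence $|P_UF_j(x,\psi)|$ is at most $K$ times the mean of $|F_{i+j}(x',\cdot)|$ over a coset of $(U^\perp)^{i+j}$.

If $X\cap U\ne0$, then $j<i+j<k$, and the first bound follows. Otherwise $i+j=k$, and the coset has $\delta(U)^{-k}$ elements. The mean is then at most $M_k$. By H\"older's inequality it is also at most $\delta(U)^{2k/5}N\le\delta(U)^{6/5}N$. So it is at most $M_k^{1/6}(\delta(U)^{6/5}N)^{5/6}=\delta(U)b$.
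\end{proof}

\begin{lem}\label{lem:pointwise}
There is a function $h\ge0$ on $V^k$ such that $|F|\le Ka+Kbh$ and
\[
|V|^{-1}\sum_{x_k\in V}h(x_1,\ldots,x_k)\le Kn\qquad\text{for all }x_1,\ldots,x_{k-1}.
\]
Moreover, $N\le K(a+b)$.
\end{lem}

\begin{proof}
For independent $x\in V^k$ with span $L$, put $h(x)=\eta(x_1)/\ep(L)$. Put $h(x)=0$ for dependent $x$. If $U\supseteq L$ then $P_UF(x)=F(x)$, so the eigenvalue equation reads
\[
\ep(L)F(x)=\sum_{U\not\supseteq L}w(U)P_UF(x).
\]
Lemma~\ref{lem:step} with $j=0$ and \eqref{eq:split} now give $|F|\le Ka+Kbh$.

If $h(x)\ge s>0$, then for each $l\ge2$ we have $x_l\ne0$ and $\ep(\langle x_1,x_l\rangle)\le\eta(x_1)/s$. Given $x_1$, Lemma~\ref{lem:tail} shows that this holds for at most a fraction $10/s$ of the vectors $x_l$. Also $h\le20|V|$ by \eqref{eq:eta}. So the mean of $h$ over $x_k$ is at most
\[
\int_0^{20|V|}\min\{1,10/s\}\,ds\le Kn.
\]

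Since $k\ge3$, we may use both $x_2$ and $x_3$. Thus $h\ge s$ on at most a fraction $100/s^2$ of $V^k$, and the mean of $h^{5/3}$ is bounded by an absolute constant. The Hausdorff--Young inequality on the abelian group $V^k$ gives
\[
N\le\Big(|V|^{-k}\sum_x|F(x)|^{5/3}\Big)^{3/5}\le K(a+b). \qedhere
\]
\end{proof}

\subsection{Two-dimensional subspaces determine the gap}

We now apply \eqref{eq:stop} to the functions $F_j$. Given the sequence $(U_t)$, the value of $T_tF_j$ at a point is the expected value of $F_j$ at the image of that point under $g_t\cdots g_1$, with $g_i$ as in Lemma~\ref{lem:spreading}.

\begin{lem}\label{lem:b}
If $n$ exceeds an absolute constant, then $b\le Kq^{-n/600}a$.
\end{lem}

\begin{proof}
Let $\vt=q^{-n/20}$, and let $\tau$ be the first time that $\delta(W_t)\le\vt$. For independent $\psi\in(V^*)^k$, Lemma~\ref{lem:spreading} and H\"older's inequality give
\[
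|T_\tau F_k(\psi)|\le\big(2^k\delta(W_\tau)^k\big)^{2/5}N\le K\delta(W_\tau)^{6/5}N.
\]
We treat the events $W_\tau\ne0$ and $W_\tau=0$ by parts (1) and (2) of Lemma~\ref{lem:cost}, respectively:
\[
\E\big[\beta^\tau\delta(W_\tau)^{6/5}\big]\le2\vt^{1/5}+60|V|^{-1/5}\vt^{-2}\le Kq^{-n/100}.
\]
By \eqref{eq:stop}, $M_k\le Kq^{-n/100}N$. With Lemma~\ref{lem:pointwise}, this gives
\[
b\le Kq^{-n/600}N\le Kq^{-n/600}(a+b).
\]
The last coefficient is at most $1/2$ once $n$ exceeds an absolute constant.
\end{proof}

\begin{lem}\label{lem:a}
If $n$ exceeds an absolute constant, then for $0<j<k$,
\[
M_j\le Knq^{-n/4800}a+K\max_{j<l<k}M_l.
\]
\end{lem}

\begin{proof}
Let $x\in V^{k-j}$ and $\psi\in(V^*)^j$ be independent tuples, and let $X\ne0$ be the span of $x$. Let $\vt=q^{-n/2400}$, and let $\tau$ be the first time that $X\not\subseteq W_t$ or $\delta(W_t)\le\vt$. By \eqref{eq:stop},
\[
F_j(x,\psi)=\E[\beta^\tau T_\tau F_j(x,\psi)].
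\]
All steps before time $\tau$ fix $x$. We split the expectation into three parts, according to $X\cap U_\tau$.

(1). Suppose $X\subseteq U_\tau$, so that $\delta(W_\tau)\le\vt$. Then
\[
T_\tau F_j(x,\psi)=\sum_{\psi'}\omega(\psi')F_j(x,\psi'),
\]
where $\omega$ is a probability measure with $\max\omega\le K\vt$ by Lemma~\ref{lem:spreading}. By Lemma~\ref{lem:pointwise}, we can write $F=F'+F''$ on $V^k$ with $|F'|\le Ka$ and $|F''|\le Kbh$. Parseval's identity gives $\sum_{\psi'}|F'_j(x,\psi')|^2\le Ka^2$. The bound on the means of $h$ gives $|F''_j|\le Knb$. Hence, by Cauchy--Schwarz,
\[
|T_\tau F_j(x,\psi)|\le K\vt^{1/2}a+Knb.
\]
Since $x_1\in W_\tau$, Lemma~\ref{lem:cost}(1) shows that this part contributes at most $K\vt^{1/2}a+Knb$.

(2). Suppose $0\ne X\cap U_\tau\ne X$. Then $T_\tau F_j(x,\psi)$ is an average of values $P_{U_\tau}F_j(x,\psi')$. By Lemma~\ref{lem:step}, it is at most $K\max_{j<l<k}M_l$ in absolute value. By \eqref{eq:split}, the expectation of $\beta^\tau$ over this event is at most
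\[
\sum_{t\ge0}\beta^{t+1}(1-D(X))^t\,|X|\,\ep(X)=|X|\le K.
\]
So this part contributes at most $K\max_{j<l<k}M_l$.

(3). Suppose $X\cap U_\tau=0$. In the same way, Lemma~\ref{lem:step} gives $|T_\tau F_j(x,\psi)|\le K\delta(U_\tau)b$. Here $\tau=\tau_{x_1}$ and $\delta(W_{\tau-1})>\vt$. By Lemma~\ref{lem:cost}(3), this part contributes at most $K\vt^{-2}b$.

Adding the three parts gives
\[
M_j\le Kq^{-n/4800}a+K\big(n+q^{n/1200}\big)b+K\max_{j<l<k}M_l,
\]
and Lemma~\ref{lem:b} completes the proof.
\end{proof}

\begin{thm}\label{thm:two}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$, all $q$ and all weights $w$. Every nontrivial irreducible $\rho\ne S^{(n-2,2)}$ satisfies $\la(w,\rho)\ge\ga_1(w)$. In particular, $\ga(w)=\ga_2(w)$.
\end{thm}

\begin{proof}
Suppose that \eqref{eq:assume} holds for such a $\rho$. By Proposition~\ref{prop:seven}, $\rho=S^{(n-k,k)}$ with $3\le k\le7$. Applying Lemma~\ref{lem:a} for $j=k-1,\ldots,1$ in turn, we obtain
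\[
a\le q^{C}\,n\,q^{-n/4800}\,a\le q^{\,C+\log_2n-n/4800}\,a
\]
with an absolute constant $C$. Choose $n_0$ so large that the preceding results apply and the exponent is negative for $n\ge n_0$. Then $a=0$. Lemma~\ref{lem:b} gives $b=0$, and Lemma~\ref{lem:pointwise} gives $F=0$. This is a contradiction.

The last assertion holds because the nontrivial constituents of $\C[\Gr_2]$ are $S^{(n-1,1)}$ and $S^{(n-2,2)}$.
\end{proof}

\section{A conjecture and further questions}
\label{sec:conj}

In this section, we record what our results leave open.

\subsection{Small ranks}

The constant $n_0$ is effective but large, and we have not tried to reduce it.

\begin{conjecture}
The equality $\ga(w)=\ga_2(w)$ holds for all $n\ge3$, all $q$ and all weights $w$.
\end{conjecture}

The conjecture holds for $n\le5$ by Corollary~\ref{cor:distance}, for $n\ge n_0$ by Theorem~\ref{thm:two}, and for reflection weights by Theorem~\ref{thm:aldous}.

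\subsection{Further directions}

\begin{enumerate}
\item
Giving weight $1$ to two nonzero complementary subspaces yields $d(w)=1$ and $\ga_1(w)=1-q^{-n/2}$. So the lower bound in Corollary~\ref{cor:distance} is attained for $n=2$. Does $\ga(w)\ge(1-q^{-n/2})\,d(w)$ hold in general?

\item
Block walks can be defined in the same way for the finite unitary, symplectic and orthogonal groups. Which representations determine their gaps?

\item
Our estimates use $q\ge2$ throughout, and they do not prove Caputo's conjecture for $S_n$. By Proposition~\ref{prop:spread}, a proof of that conjecture must use a property of subsets which subspaces do not share.
\end{enumerate}

\end{document}
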